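\documentclass[12pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{Largest antichains in a sparse random Boolean lattice\\ lie in three layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\P(n)_p$ be the random family that contains each subset of $[n]$ independently with probability $p$. Balogh and Krueger described its largest antichains for constant $p>1/2$, and conjectured that they lie in three consecutive layers whenever $pn\to\infty$. Yang recently confirmed this for constant $p$. We prove the whole conjecture, and show that $p\geq C/n$ suffices for an absolute constant $C$. In this range, with high probability, every largest antichain is obtained from a middle layer by exchanges involving $O(1/p)$ sets each. The proof combines a coarse container lemma with the symmetry of the Boolean lattice and Gaussian concentration.
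\end{abstract}

\section{Introduction}\label{sec::intro}

The \emph{Boolean lattice} $\P(n)$ is the family of all subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion, and $L_j=\binom{[n]}{j}$ is its $j$th \emph{layer}. A family is an \emph{antichain} if none of its members contains another, and the \emph{width} $w(X)$ of a family $X$ is the largest size of an antichain in $X$. Sperner's Theorem~\cite{Sper} says that the \emph{middle layers} $L_{\floor{n/2}}$ and $L_{\ceil{n/2}}$ are largest antichains of $\P(n)$.

We study what remains of this theorem in a random subfamily. Given a finite set $A$, write $A_p$ for the subset obtained by keeping each element independently with probability $p$. An event holds \emph{with high probability (w.h.p.)} if its probability is $1-o(1)$ as $n\to\infty$.

The size of the largest antichains in $\P(n)_p$ is well understood. Following work of R\'enyi~\cite{Renyi}, Kohayakawa and Kreuter~\cite{KK}, and Osthus~\cite{Osthus}, it was shown by Balogh, Mycroft, and Treglown~\cite{BMT}, and independently by Collares Neto and Morris~\cite{CNM}, that the width is $(1+o(1))p\binom{n}{\floor{n/2}}$ w.h.p.\ when $pn\to\infty$. Their structure has been known only for much larger $p$. Hamm and Kahn~\cite{HK} proved that the width is attained by a middle layer w.h.p.\ when $p$ is a constant close to $1$. Balogh and Krueger~\cite{BK} located the threshold for this property at $p=3/4$. For constant $p>1/2$, they showed that a largest antichain leaves a middle layer only at sets in the two adjacent layers, each comparable to at most one retained set of that middle layer. They conjectured that, w.h.p., three consecutive layers contain the largest antichains whenever $pn\to\infty$. Very recently, Yang~\cite{Yang} extended their description to every constant $p>0$. This confirmed the conjecture for constant $p$ and left the case $p\to0$ open. We prove the conjecture in full, under a slightly weaker hypothesis.

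\begin{theorem}\label{thm::main}
There is a constant $C$ such that the following holds whenever $C/n\leq p\leq 1$. With high probability, there is a middle layer $L_m$ such that every largest antichain in $\P(n)_p$ is contained in $L_{m-1}\cup L_m\cup L_{m+1}$.
\end{theorem}

Balogh and Krueger point to an obstruction at $p=c/n$, namely retained sets in $L_{\ceil{n/2}+2}$ with no retained subset in either of the two layers below. The expected number of such sets is $\exp((\log 2-c/8+o(1))n)$. This obstruction therefore disappears once $c>8\log 2$, and it does not conflict with Theorem~\ref{thm::main}. We do not determine the best value of $C$.

The results of~\cite{BK,HK,Yang} rest on Sapozhenko's graph containers~\cite{Sap}. Jenssen, Malekshahian, and Park~\cite{JMP1,JMP2} refined that method to treat a related counting problem. They showed that almost all antichains of size $\beta\binom{n}{\floor{n/2}}$ lie in three central layers, provided $\beta$ exceeds a large multiple of $n^{-1/2}\log^2n$. Our argument needs only a coarse container lemma, and obtains its precision from symmetry.

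We also describe how a largest antichain differs from a middle layer. Let $I\subseteq X\subseteq\P(n)$ and $j\in\{m-1,m+1\}$, and consider the containment graph between $I\cap L_j$ and $X\cap L_m$. The members of $I\cap L_j$ in one component of this graph form a \emph{defect} of $I$ relative to $L_m$.

\begin{theorem}\label{thm::structure}
There is a constant $C$ such that the following holds whenever $C/n\leq p\leq1$. With high probability, for every largest antichain $I$ in $X=\P(n)_p$ there is a middle layer $L_m$ such that
\begin{enumerate}[label=(\alph*)]
\item $I\subseteq L_{m-1}\cup L_m\cup L_{m+1}$,
\item $|I\setminus L_m|\leq 60(pn)^{-1/5}|I|$,
\item every defect of $I$ relative to $L_m$ has at most $40/p$ members.
\end{enumerate}
If $p\leq 0.9$, then with high probability the same $m$ works for all $I$.
\end{theorem}

In particular, almost all of $I$ lies in one layer when $pn\to\infty$. This fails for $p=c/n$ with $c$ constant, where the width is w.h.p.\ at least $(1+e^{-c/2}+o(1))p\binom{n}{\floor{n/2}}$ by~\cite{Osthus}. When $p$ is bounded away from $0$, part (c) reduces the study of defects to a first moment calculation.

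\begin{corollary}\label{cor::dense}
Fix a positive integer $\ell$ and $p_0>1-2^{-2/\ell}$. If $p\geq p_0$, then with high probability all the defects in Theorem~\ref{thm::structure} have fewer than $\ell$ members.
\end{corollary}

For constant $p$, the corollary is not new. The cases $\ell=1,2$ are the two results of Balogh and Krueger described above, and the general case is due to Yang~\cite[Theorem~1.7]{Yang}.

All of these statements follow from a theorem about four layers. Let $n=2k-1$, and put
\[ \Lambda=L_{k-2}\cup L_{k-1}\cup L_k\cup L_{k+1},\qquad N=|L_k|=|L_{k-1}|,\qquad d=pk. \]
For an antichain $I\subseteq X\subseteq\Lambda$, let $D(I)$ consist of the members of $X$ that are contained in, or equal to, a member of $I$. We call $I$ \emph{stable} if $w(D(I))=|I|$, so that it cannot be enlarged by moving downwards. We call $I$ \emph{light} if $|D(I)\cap L_k|\leq0.6pN$.

\begin{theorem}\label{thm::4-layers}
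There is a constant $d_0$ such that the following holds when $d\geq d_0$. With probability $1-o(1/k)$, uniformly in $p$, every light stable antichain $I$ in $X=\Lambda_p$ satisfies
\begin{enumerate}[label=(\alph*)]
\item $I\cap L_{k+1}=\emptyset$,
\item $|I\cap L_k|\leq 6d^{-1/5}pN$,
\item every defect of $I$ in $L_k$ relative to $L_{k-1}$ has at most $40/p$ members.
\end{enumerate}
\end{theorem}

We deduce the other results from Theorem~\ref{thm::4-layers} in Section~\ref{sec::reduction}.

\subsection{Proof idea}\label{sec::intro:idea}

For constant $p$, the proofs in~\cite{BK,Yang} show that closed, connected families that are not too small expand in $X$. When $d$ is constant, a constant fraction of $X\cap L_k$ has no subset at all in $X\cap L_{k-1}$. Meanwhile, the sizes of the layers near the middle differ by only an $O(1/n)$ fraction. A direct comparison of layers would need the contributions of the defects to cancel to this precision. We never compute those contributions. Instead, we use the fact that optimization problems related by a symmetry have the same expected optimum.

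For $U\subseteq\Lambda$, let $\partial U$ be the set of members of $\Lambda$ that are proper subsets of a member of $U$. A \emph{cut} is a pair $(U,Y)$ of subsets of $\Lambda$ with $\partial U\subseteq Y$. Its \emph{value} is
\[ v(U,Y)=|U\cap X|-|Y\cap X|. \]
Since $(U\setminus Y)\cap X$ is an antichain, $v(U,Y)\leq w(X)$. Conversely, $v(D(I),\partial D(I))=|I|$ for every antichain $I\subseteq X$. This is the bipartite formulation of the width used by Fulkerson~\cite{Fulk}. Throughout, let $\tau=d^{-1/5}$.

The first phase of the proof shows that a nearly optimal cut cannot divide $X\cap L_k$ into two substantial parts.

\begin{lemma}[Dichotomy lemma]\label{lem::dichotomy}
Let $d$ be sufficiently large. With probability $1-o(1/k)$, every cut $(U,Y)$ of value at least $w(X)-n^{-8}N$ has $|U\cap X\cap L_k|\leq\tau pN$ or $|U\cap X\cap L_k|\geq0.8pN$.
\end{lemma}

Suppose that some cut violates the lemma. We approximate it by a member of a small deterministic family. By concentration, every image of that member under a permutation of $[n]$ also approximates a nearly optimal cut \emph{in the same $X$}. Together, the boundaries of these cuts cover a constant fraction of the edges between the middle layers of $X$. On the other hand, a concave optimization problem shows that such boundaries cover very few edges.

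The second phase turns this global statement into one that holds at every set. Let $K_j$ be the transition matrix of the walk on $L_j$ in which each step deletes a uniformly random element and then adds a uniformly random element to the resulting set.

\begin{lemma}[Local sparsity lemma]\label{lem::sparse}
Let $d$ be sufficiently large. With probability $1-o(1/k)$, every light stable antichain $I\subseteq X$ satisfies
\[ \big(K_j^{31}\one_{D(I)\cap L_j}\big)(x)\leq6\tau p\qquad\text{for all } j\in\{k,k+1\}\text{ and }x\in L_j. \]
\end{lemma}

The polynomial slack in Lemma~\ref{lem::dichotomy} lets us perturb $X$ slightly. Gaussian concentration then shows that, near any given $x$, the family $D(I)$ exceeds a typical sparse family in only polynomially many sets. A walk of $31$ steps spreads out enough to make these sets negligible.

In the final phase, we show that locally sparse subfamilies of $X$ have large shadows, and finish with a union bound. Section~\ref{sec::containers} constructs the approximating family. Lemmas~\ref{lem::dichotomy} and~\ref{lem::sparse} are proved in Sections~\ref{sec::dichotomy} and~\ref{sec::sparse}, and Theorem~\ref{thm::4-layers} in Section~\ref{sec::use}.

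\subsection{Terminology}\label{sec::intro:terms}

Outside Section~\ref{sec::reduction}, we take $n=2k-1$ and $X=\Lambda_p$, and we write $X_j=X\cap L_j$ and $w=w(X)$. We assume that $d$, and hence $k$, exceeds a large absolute constant. Note that $d\leq n$ and $pN\geq2^n/n^2$. Implicit constants are absolute, logarithms are natural, and norms are Euclidean. An event holds \emph{with very high probability (w.v.h.p.)} if its probability is $1-o(1/k)$, uniformly in $p$.

Let $M$ be the containment graph between $L_k$ and $L_{k-1}$, which is $k$-regular, and let $\Gamma$ denote neighborhoods in $M$. Let $H_j$ be the containment graph between $X_j$ and $X_{j-1}$, and put $H=H_k$. When we write an edge of $H$ as $xy$, we mean that $x\in X_k$ and $y\in X_{k-1}$. For $W\subseteq V(H)$, let $\nabla W$ be the number of edges of $H$ with exactly one end in $W$. For a cut, put
\[ \nabla(U,Y)=\nabla\big((U\cap X_k)\cup(Y\cap X_{k-1})\big). \]
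This counts the edges $xy$ with $x\notin U$ and $y\in Y$.

The matrix $K_j$ is symmetric, stochastic, and positive semidefinite. We have $K_k=P^{\mathsf T}P$, where $P$ is the contraction given by $(Pf)(y)=\frac1k\sum_{x\in\Gamma(y)}f(x)$ for $f\colon L_k\to\mathbb R$ and $y\in L_{k-1}$.

We use the Chernoff, Hoeffding, and bounded differences inequalities in their standard forms; see~\cite[Chapter~2]{JLR}. In particular, for fixed $h\colon\Lambda\to[0,1]$ and $t\geq0$, the inequality $e^h\leq1+2h$ gives
\begin{equation}\label{eq::chernoff}
\Pr\Big(\sum_{x\in X}h(x)\geq2p\sum_{x\in\Lambda}h(x)+t\Big)\leq e^{-t}.
\end{equation}

Complementation preserves $\Lambda$ and the law of $X$, and it reverses inclusion. We call an antichain $I$ \emph{co-light} if the family of complements of its members is light in the complemented copy of $X$.

\begin{proposition}\label{prop::basic}
W.v.h.p., $|X_j|=(1+O(1/n))pN$ for each layer $L_j$ of $\Lambda$, and the following hold.
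\begin{enumerate}[label=(\roman*)]
\item For $j\in\{k-1,k,k+1\}$, we have $\sum_{z\in V(H_j)}|\deg_{H_j}(z)-d|\leq3\sqrt d\,pN$. In particular, any $s$ vertices of $H$ meet at most $ds+3\sqrt d\,pN$ edges, and $e(H)\leq2dpN$.
\item If $A\subseteq X_j$, and $B\subseteq X_{j-1}$ contains all neighbors of $A$ in $H_j$, then
\[ |A|\leq|B|-e_{H_j}(X_j\setminus A,B)/d+3pN/\sqrt d. \]
\item Every cut satisfies $\nabla(U,Y)\leq d\,(w-v(U,Y))+9\sqrt d\,pN$.
\item Every antichain in $X$ is light or co-light.
\end{enumerate}
\end{proposition}

\begin{proof}
The layer sizes follow from the Chernoff bound. The degree of a vertex of $H_j$ is binomial with mean in $[d-1,d+1]$, so the sum in (i) has expectation at most $2pN\sqrt{d+2}$. Adding one set to $X$ changes this sum by $O(n)$, and (i) follows from the bounded differences inequality.

For (ii), the degree sum of $B$ exceeds that of $A$ by exactly $e_{H_j}(X_j\setminus A,B)$; now use (i). For (iii), apply (ii) to each term of the sum in
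\[ v(U,Y)\leq|X_{k-2}|+\sum_{j=k-1}^{k+1}\big(|U\cap X_j|-|Y\cap X_{j-1}|\big), \]
and use $|X_{k-2}|\leq w$.

For (iv), let $I$ be an antichain, let $A=D(I)\cap L_k$, and let $A'$ consist of the members of $X_{k-1}$ that contain or equal a member of $I$. No edge of $H$ joins $A$ to $A'$. By (ii), $|A|+|A'|\leq|X_{k-1}|+3pN/\sqrt d\leq1.2pN$.
\end{proof}

We assume the conclusions of Proposition~\ref{prop::basic} whenever we prove that something holds w.v.h.p.

\section{Theorem~\ref{thm::4-layers} implies Theorems~\ref{thm::main} and~\ref{thm::structure}}\label{sec::reduction}

In this section, $n$ has either parity and $X=\P(n)_p$. We move between layers by enlarging the ground set, as Hamm and Kahn~\cite{HK} and Balogh and Krueger~\cite{BK} do.

\begin{proof}[Proof of Theorem~\ref{thm::structure}]
Take $C\geq2d_0$ large. For each $k$ with $n/2<k\leq n$, regard $\P(n)$ as a subfamily of $\P(2k-1)$, extend $X$ to a $p$-random subfamily of the larger lattice, and let $\Lambda$ be its four middle layers. By a union bound, w.h.p.\ the conclusion of Theorem~\ref{thm::4-layers} holds for all these $k$, both for $X$ and for its image under complementation in $[n]$. If $2k-1>n$, then $|\binom{[n]}{k}|\leq\binom{2k-2}{k}<\frac12\binom{2k-1}{k}$. By the Chernoff bound, we may therefore also assume that, for these $k$, every antichain in $X\cap\Lambda$ is light.

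Let $I$ be a largest antichain in $X$. If $I$ has no member of size greater than $k+1$, then $I\cap\Lambda$ is stable. Indeed, for every antichain $J\subseteq D(I\cap\Lambda)$, the family $(I\setminus\Lambda)\cup J$ is an antichain in $X$.

Suppose that the largest members of $I$ have size $k+1\geq\ceil{n/2}+2$. Then $2k-1>n$, so $I\cap\Lambda$ is light and stable, contradicting Theorem~\ref{thm::4-layers}(a). Thus $I$ has no member above $L_{\ceil{n/2}+1}$. Taking $k=\ceil{n/2}+1$, we obtain the bounds of Theorem~\ref{thm::4-layers}(b,c) for $I\cap L_{\ceil{n/2}+1}$. Symmetrically, $I$ has no member below $L_{\floor{n/2}-1}$, and the same bounds hold for $I\cap L_{\floor{n/2}-1}$.

If $n$ is even, take $m=n/2$. If $n=2k-1$, then $I\subseteq\Lambda$, and by Proposition~\ref{prop::basic}(iv) and symmetry we may suppose that $I$ is light. Theorem~\ref{thm::4-layers} then excludes $L_{k+1}$ and controls $I\cap L_k$, so we take $m=k-1$. In both cases (a) and (c) hold. The values of $k$ used to bound $|I\setminus L_m|$ satisfy $pk\geq pn/2$ and $\binom{2k-1}{k}\leq4\binom{n}{\floor{n/2}}$. Since $|I|\geq(1-o(1))p\binom{n}{\floor{n/2}}$ w.h.p.\ and $48\cdot2^{1/5}<60$, we get (b).

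It remains to find a common middle layer when $n=2k-1$ and $p\leq0.9$. For $j\in\{k-1,k\}$, say that an antichain has \emph{type $j$} if at most $pN/100$ of its members lie outside $L_j$. Let $w_j$ be the largest size of an antichain of type $j$ in $X$, and let $\Delta=w_{k-1}-w_k$. W.h.p., both $|X\cap L_j|$ lie in $[0.99pN,1.01pN]$ and, by (b), every largest antichain has the type given by its layer $L_m$. It suffices to show that $\Pr(\Delta=0)=o(1)$.

Delete a uniformly random member $y$ of $X\cap L_{k-1}$, and let $\Delta'$ be the new value of $\Delta$. Each $w_j$ drops by $0$ or $1$. Fix an $X$ with the properties just listed. Then $w_k$ drops only if $y$ belongs to a fixed antichain attaining $w_k$, which has probability at most $1/99$.

Suppose also that $\Delta\geq0$. By a theorem of Dilworth~\cite{Dil}, the largest antichains of a finite poset form a lattice, in which the join and meet of two antichains are the maximal and minimal elements of their union. The join and meet of two largest antichains of type $k-1$ cannot have type $k$, so they have type $k-1$. Hence there is a highest and a lowest largest antichain of type $k-1$. Each omits at most $pN/100$ members of $X\cap L_{k-1}$, and a set that lies in both lies in every antichain between them. So $w_{k-1}$ drops with probability at least $97/99$, and $\Delta'=\Delta-1$ with probability at least $96/99$.

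Since $p(1-p)N\to\infty$, the deletion changes the law of $X$ by $o(1)$ in total variation. Comparing $\Pr(\Delta\geq t)$ with $\Pr(\Delta'\geq t)$ gives
\[ 96\Pr(\Delta=t)\leq\Pr(\Delta=t-1)+o(1)\qquad\text{for }t\in\{0,1\}. \]
By complementation, $\Pr(\Delta=-1)=\Pr(\Delta=1)$. Therefore $96^2\Pr(\Delta=0)\leq\Pr(\Delta=0)+o(1)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor::dense}]
In this proof, implicit constants depend on $p_0$. Consider a defect $A$ of size $a$, where $\ell\leq a\leq40/p_0$. Its members are linked through common neighbors in $L_m$, so there are at most $2^nn^{O(1)}$ possibilities for $A$. It has at least $an/2-a^2$ neighbors in $L_m$. At most $a$ of them lie in $X$, since otherwise exchanging $A$ for them would enlarge the antichain. For a given $A$, this has probability at most $n^{O(1)}(1-p_0)^{\ell n/2}$. As $(1-p_0)^{\ell/2}<1/2$, a union bound finishes the proof.
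\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
For $p\leq0.9$, this is contained in Theorem~\ref{thm::structure}. For $p>0.9$, Corollary~\ref{cor::dense} with $\ell=1$ shows that w.h.p.\ each largest antichain lies within a middle layer, so either choice of $m$ works.
\end{proof}

\section{Coarse containers}\label{sec::containers}

Up to an affine change, $K_k$ is the adjacency matrix of a Johnson graph. Its eigenvalues are $(1-i/k)^2$ for $0\leq i\leq k-1$, with multiplicities $\binom ni-\binom n{i-1}$; see~\cite[Section~9.1]{BCN}. Let $V$ be the sum of the eigenspaces with $i\leq n/10$, and let $\Pi$ be the orthogonal projection onto $V$. Then $\dim V\leq(10e)^{n/10}\leq2^{n/2}$, and all other eigenvalues are at most $3/4$. Define
\[ \F=\big\{\{x\in L_k:u(x)>0\}:u\in V\big\}. \]
This family contains $L_k$ and is invariant under the symmetric group $S_n$. Its VC-dimension is at most $\dim V$, so the Sauer--Shelah lemma~\cite{Sauer} gives
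\begin{equation}\label{eq::F}
|\F|\leq(N+1)^{\dim V}\leq\exp(n2^{n/2}).
\end{equation}
This is small enough for the following union bound.

\begin{lemma}\label{lem::symmetry}
Let $G(S,X)$ be a real function of $S\in\F$ and $X\subseteq\Lambda$. Suppose that $G(\sigma S,\sigma X)=G(S,X)$ for all $\sigma\in S_n$, and that adding one set to $X$ changes $G$ by at most $n^3$. With probability at least $1-\exp(-2^{n/2})$, for all $S\in\F$ and $\sigma\in S_n$,
\[ |G(S,X)-\E G(S,X)|\leq\tfrac12\,2^{0.9n}\qquad\text{and}\qquad|G(S,X)-G(\sigma S,X)|\leq2^{0.9n}. \]
\end{lemma}

\begin{proof}
By the bounded differences inequality, the first bound fails for a given $S$ with probability at most $2\exp(-2^{0.8n}/(8n^6))$. Take a union bound using~\eqref{eq::F}. The second bound follows because $\E G(\sigma S,X)=\E G(S,X)$.
\end{proof}

In particular, we may assume from now on that
\begin{equation}\label{eq::SX}
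\big||S\cap X|-p|S|\big|\leq2^{0.9n}\qquad\text{for all }S\in\F.
\end{equation}

Next we show that $\F$ approximates every set with small boundary in $H$. As in the container arguments of Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sap}, the approximation is recovered from a small sample.

\begin{lemma}\label{lem::container}
There is an absolute constant $C_1\in\mathbb N$ such that, w.v.h.p., for every $W\subseteq V(H)$ there is an $S\in\F$ with
\[ |(W\triangle S)\cap X_k|\leq C_1\big(\nabla W/d+d^{-1/4}pN\big). \]
\end{lemma}

\begin{proof}
A \emph{sample} is a set $R\subseteq V(M)$ of size at most $7pN/\sqrt d$, together with a sign $\pm1$ for each of its members. A sample determines $s\colon V(M)\to\{\pm1\}$, where $s(z)=1$ exactly when the signs on $R\cap\Gamma(z)$ have positive sum. Let $b$ and $b_H$ count the edges of $M$ and of $H$, respectively, whose ends receive different values of $s$. Let $s^+$ and $s^-$ be the restrictions of $s$ to $L_k$ and $L_{k-1}$. Put
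\[ S=\{\Pi s^+>0\}\in\F,\qquad E=S\triangle\{s^+=1\}. \]
Since $\langle s^-,Ps^+\rangle=N-2b/k$, we have
\[ N-4b/k=2\langle s^-,Ps^+\rangle-\|s^-\|^2\leq\|Ps^+\|^2\leq N-\tfrac14\|s^+-\Pi s^+\|^2. \]
Hence $|E|\leq\|s^+-\Pi s^+\|^2\leq16b/k$.

We claim that, w.v.h.p., every sample with $R\subseteq X$ satisfies
\begin{equation}\label{eq::sample}
p^2b\leq2b_H+d^{3/4}pN\qquad\text{and}\qquad|E\cap X|\leq|R|+2p|E|+d^{-1/4}pN.
\end{equation}
Fix a sample. The variable $b_H$ has mean $\mu=p^2b$, and the overlap parameter in Janson's inequality~\cite[Theorem~2.14]{JLR} is $\overline\Delta\leq(1+2d)\mu$. That inequality gives
\[ \Pr(b_H\leq\mu/2)\leq\exp(-\mu^2/(8\overline\Delta))\leq\exp(-\mu/(24d)). \]
Conditioning on $R\subseteq X$ can only decrease this probability. The first bound in~\eqref{eq::sample} is trivial unless $\mu>d^{3/4}pN$, so its conditional failure probability is at most $\exp(-d^{-1/4}pN/24)$. The same holds for the second bound, by~\eqref{eq::chernoff} applied to $E\setminus R$. The claim follows because the expected number of samples with $R\subseteq X$ is
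\[ \sum_{i\leq7pN/\sqrt d}\binom{2N}{i}(2p)^i\leq\exp\big(7pNd^{-1/2}\log d\big). \]

Now let $W\subseteq V(H)$, let $\chi$ be $1$ on $W$ and $-1$ on $V(H)\setminus W$, and put $\eta=\nabla W/d+d^{-1/4}pN$. Call a vertex of $H$ \emph{regular} if its degree is in $[d/2,2d]$ and at most $d/8$ of its neighbors have the opposite sign. By Proposition~\ref{prop::basic}(i), all but $O(\eta)$ vertices are regular.

Choose $R=V(H)_q$ with $q=d^{-1/2}$, and give it the signs $\chi$. For regular $z$, the variable $\chi(z)\sum_{z'\in R\cap\Gamma(z)}\chi(z')$ has mean at least $\sqrt d/4$ and variance at most $2\sqrt d$. By Chebyshev's inequality, $s(z)\neq\chi(z)$ with probability at most $32/\sqrt d$. By Markov's inequality, we can thus choose $R$ of size at most $7pN/\sqrt d$ so that $s$ and $\chi$ differ at $O(\eta)$ vertices of $H$.

These vertices meet $O(d\eta)$ edges, so $b_H=O(d\eta)$. The first bound in~\eqref{eq::sample} gives $p|E|\leq16p^2b/d=O(\eta)$, and then the second gives $|E\cap X|=O(\eta)$. Therefore $|(W\triangle S)\cap X_k|=O(\eta)$.
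\end{proof}

Put $\ep=2C_1d^{-1/4}$, and note that $\ep/\tau$ is small when $d$ is large. Lemma~\ref{lem::container} shows that w.v.h.p., for every cut,
\begin{equation}\label{eq::approx}
\nabla(U,Y)\leq10\sqrt d\,pN\quad\Longrightarrow\quad|(U\triangle S)\cap X_k|\leq\ep pN\ \text{ for some }S\in\F.
\end{equation}

\section{Nearly optimal cuts}\label{sec::dichotomy}

Let $T=n^2$, $\xi=n^{-8}N$, and $c=1/(20C_1)$. A sequence of cuts $(U^t,Y^t)$, $1\leq t\leq T$, \emph{crosses} an edge $xy$ of $H$ if $x\notin U^t$ and $y\in Y^t$ for some $t$. Lemma~\ref{lem::dichotomy} is immediate from the next two claims.

\begin{claim}\label{claim::many}
W.v.h.p., the following holds. If some cut $(U,Y)$ of value at least $w-\xi$ has $\tau pN<|U\cap X_k|<0.8pN$, then there are $T$ cuts of value at least $w-2\xi$ that together cross at least $c\,dpN$ edges.
\end{claim}

\begin{proof}
By Proposition~\ref{prop::basic}(iii) and~\eqref{eq::approx}, there is an $S\in\F$ with $|(U\triangle S)\cap X_k|\leq\ep pN$. By~\eqref{eq::SX}, its density $\beta=|S|/N$ lies in $[\tau/2,0.9]$. Apply Lemma~\ref{lem::symmetry} to
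\[ G(S',X)=\max_{(U',Y')}\Big[v(U',Y')-\max\big\{0,\,|(U'\triangle S')\cap X_k|-\ep pN\big\}\Big], \]
where the maximum is over all cuts. Since $G(S,X)\geq w-\xi$, we have $G(\sigma S,X)\geq w-2\xi$ for all $\sigma\in S_n$. No cut has value above $w$. So for every $\sigma$ there is a cut $(U_\sigma,Y_\sigma)$ with
\begin{equation}\label{eq::shifted}
v(U_\sigma,Y_\sigma)\geq w-2\xi\qquad\text{and}\qquad|(U_\sigma\triangle\sigma S)\cap X_k|\leq\ep pN+2\xi\leq2\ep pN.
\end{equation}

We now choose permutations whose images of $S$ separate most pairs of sets. The \emph{distance} between $x,x'\in L_k$ is $|x\setminus x'|$. Let $\ell=\ceil{n/100}$, and call $x$ and $x'$ \emph{far} if their distance lies in $[\ell,k-1-\ell]$. Each $x$ is far from all but at most $2\sum_{i\leq2\ell}\binom ni\leq2^{n/4}$ members of $L_k$.

Let $\varrho(j)$ be the probability that $\sigma S$ contains exactly one of two given sets at distance $j$, for uniformly random $\sigma$. This separation probability satisfies the triangle inequality. Let $\ell\leq j\leq k-1-\ell$, and let $x,x'$ be at distance $i\leq\ell$. Then some set is at distance $j$ from both: take $x\triangle x'$, together with $k-j-i$ elements of $x\cap x'$ and $j-i$ elements outside $x\cup x'$. Hence $\varrho(i)\leq2\varrho(j)$. Any two members of $L_k$ are joined by at most $50$ steps of distance at most $\ell$, so averaging over all pairs gives
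\[ 100\varrho(j)\geq2\beta(1-\beta)\geq\tau/10. \]
Since $\tau T\geq n^{9/5}$, the Chernoff bound and a union bound over pairs show that there are $\sigma_1,\dots,\sigma_T$ such that every far pair is separated by at least $\tau T/2000$ of the sets $\sigma_tS$. Let $(U^t,Y^t)=(U_{\sigma_t},Y_{\sigma_t})$.

Give each $x\in X_k$ the label $\{t:x\in U^t\}$, and each $y\in X_{k-1}$ the label $\{t:y\in Y^t\}$. An edge of $H$ is crossed exactly when its ends have different labels. Call $x\in X_k$ \emph{good} if it lies in $U^t\triangle\sigma_tS$ for fewer than $\tau T/4000$ values of $t$. By~\eqref{eq::shifted}, at most $8000\ep pN/\tau$ members of $X_k$ are not good, so at least $0.8pN$ are good. Two good vertices with the same label are not far. Thus at most $2^{n/4}$ good vertices share any one label.

Select each label independently with probability $1/2$, and let $W$ be the set of vertices of $H$ with selected labels. For fixed $S'\in\F$, the number of good vertices in $W\triangle S'$ has mean at least $0.4pN$ and is a sum of independent contributions from the labels. By Hoeffding's inequality, it is at most $pN/10$ with probability at most
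\[ \exp\left(-\frac{2(0.3pN)^2}{2^{n/4}\cdot2pN}\right)<\frac1{|\F|}. \]
So we can choose $W$ with $|(W\triangle S')\cap X_k|>pN/10$ for every $S'\in\F$. Lemma~\ref{lem::container} then forces $\nabla W\geq c\,dpN$. Every edge counted by $\nabla W$ is crossed.
\end{proof}

For the opposite bound, we compare a sequence of cuts with the unique maximizer of a strongly concave function. We pass from concentration of the maximum to concentration of the maximizer by adding a small perturbation, which is a standard device in the study of disordered systems.

\begin{claim}\label{claim::few}
W.v.h.p., any $T$ cuts of value at least $w-2\xi$ together cross fewer than $c\,dpN$ edges.
\end{claim}

\begin{proof}
Let $\mathcal K$ be the compact convex set of pairs $\phi=(f,g)$ of functions $\Lambda\to[0,T]$ such that $f(x)\leq g(y)$ whenever $y\subsetneq x$. It does not depend on $X$. For $\phi\in\mathcal K$, define
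\[ v(\phi)=\sum_{x\in X}\big(f(x)-g(x)\big),\qquad\Psi(\phi)=\sum_{xy\in E(H)}\min\{1,\,g(y)-f(x)\}, \]
\[ J(\phi)=v(\phi)+n^{-2}\Psi(\phi)-n^{-10}\|\phi\|^2. \]
The function $v$ is linear and $\Psi$ is concave. Hence $J$ has a unique maximizer $\phi^*=(f^*,g^*)$, and
\begin{equation}\label{eq::concave}
J(\phi)\leq J(\phi^*)-n^{-10}\|\phi-\phi^*\|^2\qquad\text{for all }\phi\in\mathcal K.
\end{equation}
For real $s$, the sets $U(s)=\{f^*>s\}$ and $Y(s)=\{g^*>s\}$ form a cut, and
\[ v(\phi^*)=\int_0^Tv(U(s),Y(s))\,ds\leq Tw. \]

Given $T$ cuts of value at least $w-2\xi$, let $\phi_0=(\sum_t\one_{U^t},\sum_t\one_{Y^t})\in\mathcal K$. Then $\Psi(\phi_0)$ is the number of crossed edges. Also $v(\phi_0)\geq Tw-2n^{-6}N$ and $\|\phi_0\|^2\leq8n^4N$. So $J(\phi_0)\leq J(\phi^*)$ implies
\begin{equation}\label{eq::compare}
\big(Tw-v(\phi^*)\big)+n^{-2}\Psi(\phi_0)\leq n^{-2}\Psi(\phi^*)+10n^{-6}N.
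\end{equation}
In particular, $\Psi(\phi_0)\leq\Psi(\phi^*)+10n^{-4}N$. Since $dp\geq1/n$, it suffices to prove that $\Psi(\phi^*)\leq c\,dpN/2$.

Let $\gamma=c/20$. As $\Psi\leq e(H)\leq2dpN$, inequality~\eqref{eq::compare} also gives
\[ \int_0^T\big(w-v(U(s),Y(s))\big)\,ds\leq3pN/n. \]
The integrand is nonnegative, and $\nabla(U(s),Y(s))=0$ for $s\notin[0,T)$. By Proposition~\ref{prop::basic}(iii),
\begin{equation}\label{eq::level}
\text{every interval of length $\gamma$ contains an $s$ with }\nabla(U(s),Y(s))\leq10\sqrt d\,pN.
\end{equation}

We next show that the level sets of $f^*$ are evenly spread with respect to $\F$. Fix $t\in\gamma\mathbb Z\cap[-1,T]$. Let $\psi$ be $0$ on $(-\infty,t]$, $1$ on $[t+\gamma,\infty)$, and linear in between. For $S\in\F$, put
\[ F_S(\phi)=\sum_{x\in S\cap X}\psi(f(x)),\qquad G(S,X)=\max_{\phi\in\mathcal K}\big[J(\phi)+n^{-20}F_S(\phi)\big]. \]
The function $F_S$ is $(\sqrt N/\gamma)$-Lipschitz, so~\eqref{eq::concave} gives
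\[ 0\leq G(S,X)-J(\phi^*)-n^{-20}F_S(\phi^*)\leq\max_{a\geq0}\Big(\frac{n^{-20}\sqrt N}{\gamma}\,a-n^{-10}a^2\Big)=\frac{n^{-30}N}{4\gamma^2}. \]
Lemma~\ref{lem::symmetry} applies to $G$, and there are only $O(n^2)$ choices of $t$. Thus w.v.h.p.\ we have $|F_S(\phi^*)-F_{\sigma S}(\phi^*)|\leq n^{-9}N$ for all $t$, $S$, and $\sigma$. Averaging over $\sigma$, and writing $F=F_{L_k}(\phi^*)$, we obtain
\begin{equation}\label{eq::spread}
F_S(\phi^*)\leq\frac{|S|}{N}F+n^{-9}N.
\end{equation}

By~\eqref{eq::level} and~\eqref{eq::approx}, there are $s\in[t-\gamma,t]$ and $S\in\F$ with $|(U(s)\triangle S)\cap X_k|\leq\ep pN$. Since $\psi\circ f^*$ vanishes outside $U(s)$, we have $F\leq F_S(\phi^*)+\ep pN$. With~\eqref{eq::spread}, this gives $(1-|S|/N)F\leq2\ep pN$. So either $F\leq\sqrt\ep\,pN$ or $|S|\geq(1-2\sqrt\ep)N$. Using~\eqref{eq::SX} in the second case, we conclude that
\begin{equation}\label{eq::alternative}
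|U(t+\gamma)\cap X_k|\leq\sqrt\ep\,pN\qquad\text{or}\qquad|X_k\setminus U(t-\gamma)|\leq3\sqrt\ep\,pN.
\end{equation}

Let $t$ be the least point of $\gamma\mathbb Z\cap[-1,T]$ for which the first alternative holds. It exists because $U(T)=\emptyset$, and it is at least $-\gamma$ because $U(s)=\Lambda$ for $s<0$. The second alternative then holds at $t-\gamma$. Hence all but $4\sqrt\ep\,pN$ vertices $x\in X_k$ satisfy
\[ t-2\gamma<f^*(x)\leq t+\gamma. \]
The exceptional vertices meet $O(\sqrt\ep\,dpN)$ edges.

Choose $s\in[t+\gamma,t+2\gamma]$ as in~\eqref{eq::level}. Let $xy$ be an edge of $H$ such that $x$ is not exceptional and $xy$ is not counted by $\nabla(U(s),Y(s))$. Then $x\notin U(s)$, so $y\notin Y(s)$, and therefore $g^*(y)-f^*(x)\leq4\gamma$. Every other edge contributes at most $1$ to $\Psi(\phi^*)$. It follows that
\[ \Psi(\phi^*)\leq4\gamma\cdot2dpN+O(\sqrt\ep\,dpN)+10\sqrt d\,pN\leq c\,dpN/2.\qedhere \]
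\end{proof}

\section{Local sparsity}\label{sec::sparse}

We use the following form of Gaussian concentration, due to Maurey~\cite{Maurey}. If $Z$ is a standard Gaussian vector and $\mathcal E$ is a Borel set, then
\begin{equation}\label{eq::gauss}
\Pr(Z\in\mathcal E)\,\Pr\big(\operatorname{dist}(Z,\mathcal E)\geq t\big)\leq e^{-t^2/4}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem::sparse}]
Let $Z=(Z_x)_{x\in\Lambda}$ be a standard Gaussian vector, and choose $\theta\in(-\infty,\infty]$ with $\Pr(Z_x\leq\theta)=p$. We realize $X$ as $\{x:Z_x\leq\theta\}$. Let $\lambda=n^{-9}$, and for $z\in\mathbb R^\Lambda$ put
\[ X^+(z)=\{x:z_x\leq\theta+\lambda\},\qquad X^-(z)=\{x:z_x\leq\theta-\lambda\}. \]
Call $U$ \emph{admissible} for $z$ if $U\subseteq X^+(z)$ and $|U\cap L_k|\leq0.7pN$. Call $U$ \emph{optimal} for $z$ if, among admissible families, it maximizes
\[ v_z(U)=(1+\lambda)|U|-|\partial U\cap X^-(z)|. \]
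These definitions favor large $U$ slightly more than the original problem does.

\begin{claim}\label{claim::typical}
With probability at least $0.49$, every $U$ that is optimal for $Z$ satisfies $|U\cap L_j|\leq2\tau pN$ for $j\in\{k,k+1\}$.
\end{claim}

\begin{proof}
By Proposition~\ref{prop::basic}(iv) and symmetry, with probability at least $1/2-o(1)$ some largest antichain $I_0$ of $X$ is light. The size of $X^+(Z)\setminus X^-(Z)$ has mean at most $8\lambda N/\sqrt{2\pi}$, so w.v.h.p.\ it is at most $4\lambda N$. Assume both events, along with the conclusion of Lemma~\ref{lem::dichotomy}. Every $U\subseteq X^+(Z)$ then satisfies
\[ 0\leq v_Z(U)-v(U,\partial U)\leq8\lambda N\leq n^{-8}N. \]
The family $D(I_0)$ is admissible, so an optimal $U$ has $v(U,\partial U)\geq w-n^{-8}N$. As $|U\cap L_k|\leq0.7pN$, Lemma~\ref{lem::dichotomy} gives $|U\cap X_k|\leq\tau pN$.

Let $Q=\partial U\cap X_k$. The pair $(U\cup Q,\partial U)$ is a cut of value $v(U,\partial U)+|Q\setminus U|$, so $|Q\setminus U|\leq n^{-8}N$. By Proposition~\ref{prop::basic}(ii),
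\[ |U\cap X_{k+1}|\leq|Q|+3pN/\sqrt d\leq\tau pN+n^{-8}N+3pN/\sqrt d. \]
The claim follows because $|U\setminus X|\leq4\lambda N$.
\end{proof}

For $j\in\{k,k+1\}$ and $x\in L_j$, let $\mathcal E_x$ be the set of $z$ for which some optimal family $U'$ satisfies
\[ |U'\cap L_k|\leq0.1pN\qquad\text{and}\qquad\big(K_j^{31}\one_{U'\cap L_j}\big)(x)\leq5\tau p. \]
If $|U'\cap L_j|\leq2\tau pN$, then the second condition holds for at least half of all $x\in L_j$, by Markov's inequality. Moreover, $\Pr(Z\in\mathcal E_x)$ is the same for all $x\in L_j$. Claim~\ref{claim::typical} thus gives $\Pr(Z\in\mathcal E_x)\geq1/5$. By~\eqref{eq::gauss} and a union bound, w.v.h.p.\ $\operatorname{dist}(Z,\mathcal E_x)<n$ for every $x\in L_k\cup L_{k+1}$. Assume this event.

Fix $x\in L_j$, choose $z\in\mathcal E_x$ with $\|Z-z\|<n$, and let $U'$ witness that $z\in\mathcal E_x$. The set $E=\{y\in\Lambda:|Z_y-z_y|>\lambda\}$ has size at most $n^2/\lambda^2=n^{20}$, and
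\[ X\setminus E\subseteq X^+(z),\qquad X^-(z)\setminus E\subseteq X. \]

Let $I\subseteq X$ be any light stable antichain, and let $U=D(I)$. The maximal members of $U\cap U'$ form an antichain in $D(I)$, so stability gives
\[ v(U\cap U',\partial(U\cap U'))\leq|I|=v(U,\partial U). \]
Since $\partial(U\cap U')\subseteq\partial U\cap\partial U'$, this implies
\begin{equation}\label{eq::stable}
|(\partial U\setminus\partial U')\cap X|\leq|U\setminus U'|.
\end{equation}
Because $I$ is light, $U''=U'\cup(U\setminus E)$ is admissible for $z$. The optimality of $U'$ and~\eqref{eq::stable} yield
\begin{align*}
0\geq v_z(U'')-v_z(U')&\geq(1+\lambda)\big(|U\setminus U'|-|E|\big)-|(\partial U\setminus\partial U')\cap X|-|E|\\
&\geq\lambda|U\setminus U'|-3|E|.
\end{align*}
Hence $|U\setminus U'|\leq3n^{29}$.

Finally, every entry of $K_j^{31}$ is $O(n^{-31})$. Indeed, $31$ steps of the walk flip a sequence of $62$ coordinates, and each sequence has probability at most $(k-1)^{-62}$. If the walk goes from $x$ to $x'$, then every flipped coordinate outside $x\triangle x'$ is flipped at least twice, which leaves $O(n^{31})$ possible sequences. Since $\tau p\geq1/n$, we conclude that
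\[ \big(K_j^{31}\one_{U\cap L_j}\big)(x)\leq5\tau p+3n^{29}\cdot O(n^{-31})\leq6\tau p.\qedhere \]
\end{proof}

\section{Using local sparsity}\label{sec::use}

Let $\alpha=d^{-1/400}$. We first show that locally sparse subfamilies of $X$ have large shadows. Like Sapozhenko's method, as used in~\cite{BK,HK}, the proof samples a family and looks more than one step away from the sample. A rate of $1/(k\sqrt d)$ is enough here, so we can afford to count the samples crudely.

\begin{lemma}\label{lem::expand}
W.v.h.p., the following holds for $j\in\{k,k+1\}$. Let $A\subseteq X_j$ satisfy $K_j^{31}\one_A\leq6\tau p$ everywhere. If $Y\subseteq L_{k-1}$ contains at least half of the $(k-1)$-subsets of each member of $A$, then $|A|\leq\alpha p|Y|$.
\end{lemma}

\begin{proof}
Write $K=K_j$, and let $K'$ be $K$ with its diagonal set to zero. The diagonal entries of $K$ are at most $2/k$. Each row of $K'$ has $j(n-j)\geq k^2/2$ nonzero entries, all equal to $1/(j(n-j+1))\leq2/k^2$. By~\eqref{eq::chernoff} with $t=pj(n-j)\geq dk/2$ and a union bound, w.v.h.p.\ $K'\one_{X_j}\leq3p$ everywhere.

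Let $q=1/(k\sqrt d)$, and for $R\subseteq L_j$ let $u_R=K'\one_R/(pq)$. Apply~\eqref{eq::chernoff} with $h=\min\{u_R,3\}^2/9$ and $t=2n|R|$. There are at most $2^{ns}$ sets $R$ of size $s$, so w.v.h.p.
\begin{equation}\label{eq::uR}
\sum_{x\in X_j}\min\{u_R(x),3\}^2\leq2p\|u_R\|^2+18n|R|\qquad\text{for all }R\subseteq L_j.
\end{equation}

Now let $A\neq\emptyset$ be as in the statement, and put
\[ u=K'\one_A/p,\qquad a_i=\frac{\langle\one_A,K^i\one_A\rangle}{p|A|}. \]
Then $0\leq u\leq3$, $\sum_xu(x)\leq|A|/p$, and $p\|u\|^2\leq a_2|A|$. For every $R$, inequality~\eqref{eq::uR} gives
\[ \sum_{x\in A}u(x)^2\leq4p\|u_R\|^2+36n|R|+2\sum_{x\in A}\big(u(x)-u_R(x)\big)^2. \]
Take $R=A_q$. Then $u_R(x)$ has mean $u(x)$ and variance at most $2u(x)/(k^2pq)=2u(x)/\sqrt d$. Also $n\,\E|R|\leq2|A|/\sqrt d$. Taking expectations over $R$, we get
\[ \sum_{x\in A}u(x)^2\leq\big(4a_2+O(d^{-1/2})\big)|A|. \]
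Since $a_1\leq2/d+|A|^{-1}\sum_{x\in A}u(x)$, we have $a_1\leq4$, and the Cauchy--Schwarz inequality gives $a_1=O(\sqrt{a_2}+d^{-1/4})$.

By hypothesis, $a_{31}\leq6\tau$. As $K$ is positive semidefinite, H\"older's inequality gives
\[ a_2\leq a_1^{29/30}a_{31}^{1/30}=O(d^{-1/150}). \]
Therefore $a_1=O(d^{-1/300})\leq\alpha/4$.

Let each member of $A$ spread one unit of mass equally over its $(j-1)$-subsets, producing a function $\nu_1$ on $L_{j-1}$. Then $\|\nu_1\|^2=\frac{n-j+1}{j}\langle\one_A,K\one_A\rangle\leq a_1p|A|$. Let $\nu=\nu_1$ if $j=k$, and $\nu=P\nu_1$ if $j=k+1$. In both cases, $\nu$ is obtained by spreading each unit equally over the $(k-1)$-subsets of its owner, and $\|\nu\|\leq\|\nu_1\|$. Thus
\[ \frac{|A|}{2}\leq\sum_{y\in Y}\nu(y)\leq\sqrt{a_1p|A||Y|}, \]
and so $|A|\leq4a_1p|Y|\leq\alpha p|Y|$.
\end{proof}

Next we show that a large shadow of a suitably connected family cannot almost miss $X$. For $R\subseteq L_k\cup L_{k+1}$, let $Y_R$ be the set of $(k-1)$-subsets of members of $R$. A \emph{cluster} is a pair $(R,W)$, with $\emptyset\neq R\subseteq L_k\cup L_{k+1}$ and $W\subseteq V(M)$, such that every component of $M[W]$ meets $Y_R$. Its \emph{base} is $Y_R\cup\Gamma(W\cap L_k)$.

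\begin{lemma}\label{lem::cluster}
W.v.h.p., there is no cluster $(R,W)$ whose base $Y$ satisfies
\[ Y\cap X\subseteq W\subseteq X,\qquad|W|\leq3\alpha p|Y|,\qquad p|Y|\geq10n|R|. \]
\end{lemma}

\begin{proof}
Fix $y=|Y|\geq10n/p$ and $s=|W|\leq3\alpha py$. There are at most $(2^n)^{py/(10n)}\leq e^{py/10}$ choices for $R$. Given $R$, we encode $W$ as follows. List the members of $Y_R$ in a fixed order, and read through the list. Whenever an entry is a member of $W$ that has not appeared before, mark it and append its $k$ neighbors in $M$. The final list has length at most $y+ks$ and exactly $s$ marks, and the positions of the marks determine $W$. So there are at most $\binom{y+ks}{s}$ choices for $W$.

A given cluster satisfies $Y\cap X\subseteq W\subseteq X$ with probability at most $p^s(1-p)^{y-s}\leq p^se^{-0.9py}$. Since $py+ds\leq dpy$, for $s\geq1$ we have
\[ p^s\binom{y+ks}{s}\leq\Big(\frac{edpy}{s}\Big)^s\leq\exp\Big(3\alpha py\log\frac{ed}{3\alpha}\Big)\leq e^{py/10}, \]
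and the final bound also holds for $s=0$. The total probability for this choice of $(y,s)$ is at most $e^{-0.7py}\leq e^{-7n}$. There are at most $4^n$ choices of $(y,s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::4-layers}]
Assume the conclusions of Lemmas~\ref{lem::sparse}, \ref{lem::expand}, and~\ref{lem::cluster}. Let $I$ be a light stable antichain, and put $A=I\cap L_k$ and $B=I\cap L_{k+1}$. Summing the bound of Lemma~\ref{lem::sparse} over $x\in L_k$ proves (b). That lemma also shows that Lemma~\ref{lem::expand} applies to $B$ and to every subset of $A$.

Suppose that $R\subseteq A\cup B$ is nonempty and that $Y_R$ contains at least half of the $(k-1)$-subsets of each member of $B$. Let $W$ be the union of the components of $M[A\cup X_{k-1}]$ that meet $Y_R$, and let $A_0=W\cap L_k$. Then $(R,W)$ is a cluster, and its base $Y$ satisfies $Y\cap X=W\cap L_{k-1}$.

The family $(I\setminus(A_0\cup B))\cup(Y\cap X)$ is an antichain in $D(I)$. Indeed, each member of $Y\cap X$ is a proper subset of a member of $I$, so it neither belongs to $I$ nor contains a member of $I$. By the choice of $W$, it is also not contained in a member of $A\setminus A_0$. Stability now gives $|Y\cap X|\leq|A_0|+|B|$. By Lemma~\ref{lem::expand}, both $|A_0|$ and $|B|$ are at most $\alpha p|Y|$, so $|W|\leq3\alpha p|Y|$. Lemma~\ref{lem::cluster} then implies
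\begin{equation}\label{eq::final}
p|Y|<10n|R|.
\end{equation}

To prove (a), suppose that $B\neq\emptyset$. Build $R\subseteq B$ greedily, adding a member of $B$ whenever more than half of its $(k-1)$-subsets lie outside the current $Y_R$. The resulting $R$ is of the kind just considered, and $|Y_R|\geq\frac12\binom{k+1}{2}|R|\geq k^2|R|/4$. Thus $p|Y|\geq dk|R|/4\geq10n|R|$, contradicting~\eqref{eq::final}.

To prove (c), consider a defect with more than one member, and let $R$ consist of one of its members. Since $B=\emptyset$, the argument above applies, and $A_0$ is the given defect. By~\eqref{eq::final}, $|\Gamma(A_0)|\leq|Y|<20k/p$. Two members of $L_k$ have at most one common neighbor in $M$. With $a=\min\{|A_0|,k\}$, we therefore have
\[ ak/2\leq ak-\binom a2\leq|\Gamma(A_0)|<20k/p. \]
Hence $a<40/p=40k/d<k$, and so $|A_0|=a<40/p$.
\end{proof}

\end{document}
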